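\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PR}{\mathbb{PR}_3}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\GE}{\mathbf{E}}
\newcommand{\GF}{\mathbf{F}}
\newcommand{\Ge}{\mathbf{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}
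\title{Asymptotic behavior of a plate--rod structure: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Blanchard and Griso on the limit energy of a nonlinearly elastic plate carrying a perpendicular rod. All six junction conditions come from one trace estimate, which involves the plate alone and follows from Poincar\'e's inequality. The rod is then a thin body with a known boundary value, and the same lemmas treat the plate and the rod. Besides the classical inequalities of Sobolev space theory, only geometric rigidity is quoted.
\end{abstract}

\section{Introduction}

A plate of thickness $2\delta$, clamped along part of its edge, carries a perpendicular rod of radius $\eps$ whose other end is free. Both are St Venant--Kirchhoff materials. The Lam\'e coefficients are of order $1$ in the plate and of order $q^2$ in the rod, where $q=\eps^\eta$ and $\eta>-1$. The size of the forces is fixed by two exponents $\kappa,\kappa'\ge3$, and the parameters satisfy
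\begin{equation}\label{par}
\delta^3=q^2\eps^2,\qquad h:=\delta^{\kappa-2}=\eps^{\kappa'-1}.
\end{equation}
Blanchard and Griso \cite[Theorem 7.2]{BG} showed that the infimum of the total energy, divided by $\delta^{2\kappa-1}$, tends to the minimum of a coupled plate--rod functional. The limit plate is of von K\'arm\'an type if $\kappa=3$ and is linear otherwise; $\kappa'$ plays the same role for the rod. The foot of the rod follows the deflection of the plate, and it neither slides nor turns. We reprove this result for all these exponents (Theorem \ref{main}), assuming smallness of fewer components of the forces.

Two points in the statement of \cite{BG} need care. First, both material laws are assigned there to the cylinder where the plate and the rod overlap. We allow their sum or their maximum for every $\eta>-1$, and the law of the plate alone for $\eta>-1/2$. With the latter choice the statement fails for $\eta\le-1/2$ (Remark \ref{sharp}). Second, two numerical factors in the limit functional are misprinted (Remark \ref{compare}).

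In linear elasticity, for a rod clamped at its far end, the same junction conditions were found by Gaudiello, Monneau, Mossino, Murat and Sili \cite{GMMMS} when $\eps/\delta^2\to\infty$. They start, as we do, from the equality of the rescaled traces at the foot of the rod. The proof in \cite{BG} uses four decomposition theorems, a linear and a nonlinear one for each body, and compares their terms in the overlap. It needs an auxiliary elliptic problem to define the deflection at a point, and two separate nonlinear estimates of the rotation of the foot, for $\eps^2\le\delta$ and for $\delta\le\eps^2$. The sequel \cite{BG2} applies that method to another scaling. We know of no other proof of the theorem.

Our argument rests on three observations. First, the energy of the plate alone forces the displacement, divided by $h$, to be almost constant on a cross-section at the foot of the rod (Lemma \ref{junction}). This contains every junction condition. Second, once this is known, the rod is a clamped thin body like the plate, so one a priori estimate, one compactness lemma and one test deformation serve for both. Third, limit displacements which are vertical translations near the junction are dense, so the test deformations need no matching. The existence of a limit minimizer comes out of the proof.

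Section 2 fixes the notation. Section 3 contains the estimates in a thin body and Section 4 the trace estimate. The energy is introduced and bounded in Section 5. Section 6 identifies the limit strains, and Section 7 states and proves the theorem. The density lemma is proved in the Appendix.

Several ingredients are standard. The approximation of a gradient by local rotations, and the scheme of lower and upper bounds, are due to Friesecke, James and M\"uller \cite{FJM1,FJM2}; for rods see Mora and M\"uller \cite{MM}. Locating a rotation by means of boundary data is an idea used in \cite{DNP} and, for plates, in \cite{LM}. Summing mean values over dyadic scales is the classical device of Morrey and Campanato. For an earlier, formal study of the nonlinear junction see Gruais \cite{Gr}.

\section{Notations and description of the structure.}

Let $\omega\subset\R^2$ be a bounded Lipschitz domain containing the origin $O$. Let $\gamma_0$ be a nonempty open subset of $\partial\omega$ with finitely many components. We write $D_r$ for the disc of center $O$ and radius $r$, and $D=D_1$. The plate, the whole structure and the overlap are
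\[
\Omega_\delta=\omega\times(-\delta,\delta),\quad
\cS_{\delta,\eps}=\Omega_\delta\cup\big(D_\eps\times(-\delta,L)\big),\quad
C_{\delta,\eps}=D_\eps\times(-\delta,\delta).
\]
A displacement $u\in H^1(\cS_{\delta,\eps};\R^3)$ is \emph{admissible} if it vanishes on $\gamma_0\times(-\delta,\delta)$. We set
\[
e(u)=\sym\nabla u,\qquad E(u)=e(u)+\tfrac12\nabla u^T\nabla u .
\]
Relations \eqref{par} hold throughout, and $\delta$ is small. Greek indices $\alpha,\beta$ run over $\{1,2\}$ and are summed when repeated. The mean over a set $K$ is $\cM_K$. Constants $C$ depend only on $\omega$, $\gamma_0$ and $L$; constants $C'$ may also depend on the materials and the forces.

To treat both bodies at once, let $(T,S,\Gamma,P)$ be either row of the following table.
\[
\begin{array}{l|cccc}
 & T & S & \Gamma & P\\ \hline
\text{plate} & \Omega=\omega\times(-1,1) & \omega & \gamma_0\times(-1,1) & \mathrm{diag}(1,1,0)\\
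\text{rod} & B=D\times(0,L) & (0,L) & D\times\{0\} & \mathrm{diag}(0,0,1)
\end{array}
\]
Thus $T$ is the product of $S$ and a fibre, $(-1,1)$ or $D$, and $N=I-P$ projects on the directions of the fibre. A bar denotes the mean over the fibres. Functions on $S$ are also regarded as functions on $T$, and $\|\cdot\|$ is the norm of $L^2(T)$.

Given a thickness $t\in(0,1]$, put $\Lambda=P+tN$. If $u\in H^1(\Lambda T;\R^3)$, we regard $u$, $\nabla u$, $e(u)$ and $E(u)$ as functions of $X\in T$ through $x=\Lambda X$. Then $\nabla_Xu=(\nabla u)\Lambda$. Given also $a>0$, the expected size of the rotations, we set
\begin{equation}\label{resc}
\begin{gathered}
\hat u=\frac{\Lambda u}{at},\qquad z=\frac{u-\bar u}{at},\qquad
d=\frac{\|\dist(I+\nabla u,SO(3))\|}{at},\\
b=\Big\|\frac u{at}\Big\|_{L^2(\Gamma)},\qquad b_0=\|z\|_{L^2(\Gamma)}\le b .
\end{gathered}
\end{equation}
For the plate we always assume $u=0$ on $\Gamma$, so that $b=b_0=0$. In both cases, therefore, $\bar u$ is constant on $\Gamma$.

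\section{Estimates in the plates and the rods.}

We quote the rigidity theorem \cite[Theorem 3.1]{FJM1}, \cite[Theorem 5]{FJM2}.

\begin{theorem}\label{rig}
Let $U\subset\R^3$ be a bounded Lipschitz domain. For every $v\in H^1(U;\R^3)$ there is $R\in SO(3)$ such that
\[
\|\nabla v-R\|_{L^2(U)}\le C_U\|\dist(\nabla v,SO(3))\|_{L^2(U)}.
\]
The constant is invariant under translations and dilations of $U$. It can be chosen uniformly for domains which are bi-Lipschitz equivalent with uniform constants.
\end{theorem}

The next lemma is its usual consequence in thin domains; compare \cite[Theorem 6]{FJM2}.

\begin{lemma}\label{approx}
There is $A\in H^1(S;\R^{3\times3})$ such that
\begin{equation}\label{AG}
\nabla u=a(A+G),\qquad \|G\|\le Ctd,\qquad \|\nabla A\|\le Cd .
\end{equation}
\end{lemma}

\begin{proof}
Take a partition of unity $(\varphi_j)$ on $S$ associated with a grid of mesh comparable to $t$, with $|\nabla\varphi_j|\le C/t$. Choose sets $S_j\subset S$ of diameter at most $Ct$, containing the points of $S$ within one mesh of $\operatorname{supp}\varphi_j$. We take intervals, squares or, near $\partial\omega$, rectangles in a Lipschitz chart. They have bounded overlap.

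Theorem \ref{rig}, applied to $x+u(x)$ on the part of $\Lambda T$ above $S_j$, gives a rotation $R_j$. Let $n_j$ be the integral of $|I+\nabla u-R_j|^2$ over the part of $T$ above $S_j$. Then $\sum_jn_j\le C(atd)^2$. If the supports of $\varphi_i$ and $\varphi_j$ meet, then $|S_i|\le C|S_i\cap S_j|$, and so $|S_i|\,|R_i-R_j|^2\le C(n_i+n_j)$.

Put $I+aA=\sum_j\varphi_jR_j$. Then $aG=\sum_j\varphi_j(I+\nabla u-R_j)$, and $a\nabla A=\sum_j(R_j-R_i)\otimes\nabla\varphi_j$ on the support of $\varphi_i$. Squaring, integrating and summing gives \eqref{AG}.
\end{proof}

\begin{lemma}\label{korn}
We have
\begin{align}
&\|A\|_{H^1(S)}+\|z\|_{H^1(T)}\le C(d+b_0),\qquad \|u/a\|_{H^1(T)}\le C(d+b),\label{lin}\\
&\Big\|\frac{e(u)}{at}\Big\|+\|\hat u\|_{H^1(T)}\le C\Big(d+b+\frac at(d+b_0)^2\Big).\label{quad}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1. Proof of \eqref{lin}.} By \eqref{AG},
\begin{equation}\label{grad}
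\nabla_Xz=(A+G)N+t^{-1}(G-\bar G)P,\qquad \nabla_X(\bar u/a)=(A+\bar G)P .
\end{equation}
Let $A_0=\cM_S(A)$, so that $\|A-A_0\|\le Cd$. By \eqref{grad}, the gradient of $z+\bar u/a-A_0X$ has norm at most $Cd$. Since $\bar u$ is constant on $\Gamma$, the Poincar\'e and trace inequalities give a vector $k$ with
\[
\|A_0X+k\|_{L^2(\Gamma)}\le C(d+b_0).
\]
Fix two orthonormal vectors $\xi_1,\xi_2$ parallel to the affine hull of $\Gamma$. The $L^2(\Gamma)$ norm is a norm on the finite-dimensional space of affine maps on this hull. Hence $|A_0\xi_\alpha|\le C(d+b_0)$.

By \eqref{AG} and the definition of $d$, there is a rotation $R$ with $|I+aA_0-R|\le Cad$. It moves $\xi_1$ and $\xi_2$, and therefore also $\xi_1\wedge\xi_2$, by at most $Ca(d+b_0)$. Thus $|A_0|\le C(d+b_0)$, which bounds $A$. The bound on $z$ follows from \eqref{grad} and $\bar z=0$. The bound on $u/a$ follows from $\nabla_X(u/a)=(A+G)\Lambda$ and $\|u/a\|_{L^2(\Gamma)}\le b$.

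\emph{Step 2. Proof of \eqref{quad}.} If $R$ is a rotation nearest to a matrix $F$, then $|R-I|\le2|F-I|$ and $\sym(R-I)=-\frac12(R-I)^T(R-I)$. Hence
\[
|\sym(F-I)|\le\dist(F,SO(3))+2|F-I|^2 .
\]
Take $F=I+aA$. With \eqref{AG}, \eqref{lin} and $H^1(S)\subset L^4(S)$, we get $\|e(u)\|\le Catd+Ca^2(d+b_0)^2$. Finally, $\sym\nabla_X\hat u=\Lambda e(u)\Lambda/(at)$ and $\|\hat u\|_{L^2(\Gamma)}\le b$. We conclude by Korn's inequality on the fixed domain $T$, in the form $\|\hat u\|_{H^1(T)}\le C(\|\sym\nabla_X\hat u\|+\|\hat u\|_{L^2(\Gamma)})$.
\end{proof}

\section{The estimate at the junction.}

Let $u$ be admissible. In the plate we use \eqref{resc} with $(t,a)=(\delta,h)$, and we write $d_p$ for $d$. The rod plays no part in the next lemma.

\begin{lemma}\label{junction}
There is $s\in(-\delta,\delta]$, equal to $\delta$ if $\eta>-1/2$, such that the trace $\phi(X_1,X_2)=h^{-1}u(\eps X_1,\eps X_2,s)$ satisfies
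\begin{equation}\label{foot}
\|\phi\|_{L^2(D)}\le Cd_p,\qquad \|\phi-\cM_D(\phi)\|_{L^2(D)}\le o(1)\,d_p,
\end{equation}
where $o(1)\to0$ as $\delta\to0$, uniformly in $u$. Suppose moreover that, along a sequence $\delta\to0$, $d_p$ is bounded and $\bar u/h\to V$ in $L^2(\omega)$, with $V$ continuous at $O$. Then $\phi\to V(O)$ in $L^2(D)$.
\end{lemma}

\begin{proof}
Fix $\rho_0\le1$ with $D_{\rho_0}\subset\omega$, and let $\eps\le r\le\rho_0$. By Section 3, $\nabla u/h=A+G$, where
\[
\int_{D_r}|A|^2\le Cr\|A\|^2_{L^4(\omega)}\le Crd_p^2,\qquad
\int_{\Omega_\delta}|G|^2\,dx\le C\delta^3d_p^2 .
\]
We define nested sets $K_r$ and a number $\sigma$ as follows.
\begin{itemize}
\item If $\eta>-1/2$, let $s=\delta$, $K_r=D_r\times(\delta-\min(r,\delta),\delta)$ and $\sigma^2=\delta^2+\delta^3/\eps=\delta^2+\eps^{1+2\eta}$.
\item Otherwise, choose by Fubini's theorem a level $s\in(-\delta,\delta)$ at which $u(\cdot,s)\in H^1(\omega)$ has gradient $h(A+G(\cdot,s))P$ and $\int_\omega|G(\cdot,s)|^2\le C\delta^2d_p^2$. Let $K_r=D_r\times\{s\}$, with area measure, and $\sigma=\delta$.
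\end{itemize}
In both cases $\sigma|\log\eps|\to0$ and $r^2\cM_{K_r}(|A+G|^2)\le C(r+\sigma^2)d_p^2$. The set $K_r$ is a disc of radius $r$, or its product with an interval of length at most $r$, so its Poincar\'e constant is at most $Cr$. With $M_r=\cM_{K_r}(u/h)$ we obtain
\begin{equation}\label{osc}
\cM_{K_r}\big(|u/h-M_r|^2\big)\le C(r+\sigma^2)d_p^2 .
\end{equation}
Taking $r=\eps$ gives
\begin{equation}\label{first}
\|\phi-M_\eps\|_{L^2(D)}\le C(\sqrt\eps+\sigma)d_p .
\end{equation}
In the first case we have used here, on each vertical segment $J$ of $K_\eps$, the inequality $|w(\delta)|^2\le2\cM_J(|w|^2)+2\eps^2\cM_J(|w'|^2)$. This proves the second estimate in \eqref{foot}.

Now let $\eps\le\rho\le\rho_0$. For $r/2\le r'\le r$ we have $|K_r|\le8|K_{r'}|$, so \eqref{osc} gives $|M_{r'}-M_r|\le C(\sqrt r+\sigma)d_p$. Summing over the radii $\max(\eps,2^{-j}\rho)$ until they reach $\eps$, we find
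\[
|M_\eps-M_\rho|\le C\big(\sqrt\rho+\sigma|\log\eps|\big)d_p .
\]
Moreover $|u-\bar u|\le\int_{-\delta}^\delta|\partial_3u|\,dx_3$ and $\|\nabla u/h\|\le Cd_p$. Hence $M_\rho$ differs from $\cM_{D_\rho}(\bar u/h)$ by at most $C\delta d_p/\rho$. Together with \eqref{first}, this yields
\[
\|\phi-\cM_{D_\rho}(\bar u/h)\|_{L^2(D)}\le C\big(\sqrt\rho+\sigma|\log\eps|+\delta/\rho\big)d_p .
\]
For $\rho=\rho_0$, this and \eqref{lin} give the first estimate in \eqref{foot}. Letting $\delta\to0$ and then $\rho\to0$ gives the last assertion.
\end{proof}

\section{Elastic structure.}

\subsection{The energy and the forces.}

For $i\in\{p,r\}$, let $\lambda_i\ge0$ and $\mu_i>0$ be Lam\'e coefficients, with Young modulus $Y_i$ and Poisson ratio $\nu_i$. Set
\[
Q_i(E)=\frac{\lambda_i}2(\tr E)^2+\mu_i|E|^2,\qquad
W_i(F)=\begin{cases}Q_i\big(\frac12(F^TF-I)\big)&\text{if }\det F>0,\\+\infty&\text{otherwise.}\end{cases}
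\]
The polar decomposition shows that $W_i(F)\ge\frac{\mu_i}4\dist(F,SO(3))^2$.

The stored energy $W$ is $W_p$ in $\Omega_\delta\setminus C_{\delta,\eps}$ and $q^2W_r$ in $D_\eps\times(\delta,L)$. In $C_{\delta,\eps}$ it is any density $W_c$, possibly depending on $\delta$, such that
\begin{equation}\label{overlap}
W_c(I)=0,\qquad W_c\ge W_p,\qquad\text{and}\quad W_c\ge q^2W_r\ \text{ if }\eta\le-1/2 .
\end{equation}
In \cite{BG}, the coercivity estimate counts both laws in $C_{\delta,\eps}$, while the lower bound is computed with $W_c=W_p$. Condition \eqref{overlap} covers the first convention always, and the second for every $\eta$ for which the theorem is true.

Let $f_p\in L^2(\omega;\R^3)$ and $f_r,g_1,g_2\in L^2(0,L;\R^3)$. The forces are those of \cite{BG}:
\[
f_\delta=\begin{cases}
\delta^{\kappa-1}f_{p,\alpha}\Ge_\alpha+\delta^\kappa f_{p,3}\Ge_3&\text{in }\Omega_\delta,\\[1mm]
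q^2\eps^{\kappa'}\big(f_{r,\alpha}\Ge_\alpha+\eps^{-1}f_{r,3}\Ge_3+\eps^{-2}x_\alpha g_\alpha\big)&\text{in }D_\eps\times(\delta,L).
\end{cases}
\]
The total energy is $\delta^{2\kappa-1}(\cE_\delta-\cF_\delta)$, where
\[
\cE_\delta(u)=\frac1{\delta^{2\kappa-1}}\int_{\cS_{\delta,\eps}}W(I+\nabla u),\qquad
\cF_\delta(u)=\frac1{\delta^{2\kappa-1}}\int_{\cS_{\delta,\eps}}f_\delta\cdot u .
\]
Its infimum over admissible displacements is denoted by $m_\delta$. Taking $u=0$ shows that $m_\delta\le0$.

Let $\tau_p=1$ if $\kappa=3$ and $\tau_p=0$ if $\kappa>3$. Define $\tau_r$ from $\kappa'$ in the same way.

\subsection{Rescaling and energy estimate.}

Let $u$ be admissible and let $s$ be given by Lemma \ref{junction}. Put $\ell=(L-s)/L$, which tends to $1$. In the rod we apply \eqref{resc} to
\[
u^r(x)=\ell^{-1}u(s\Ge_3+\ell x),\qquad (t,a)=(\eps/\ell,\,h/\eps).
\]
This similarity maps $\Lambda B$ onto $D_\eps\times(s,L)$ and leaves gradients unchanged. The trace of $u^r/(at)$ on $\Gamma$ is exactly $\phi$. Hence, in the rod,
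\begin{equation}\label{bb}
b\le Cd_p,\qquad b_0\le o(1)\,d_p .
\end{equation}
We mark the quantities \eqref{resc} of the two bodies by $p$ and $r$, and we write $E^p,E^r$ for their rescaled strains $E/(at)$. The ratio $a/t$ tends to $\tau_p$ in the plate and to $\tau_r$ in the rod.

Let $\chi$ be the indicator function of $\{s+\ell X_3>\delta\}$. Since $\delta^{2\kappa-1}=\delta^3h^2=q^2\eps^2h^2$, a change of variables and \eqref{overlap} give
\begin{equation}\label{en}
\cE_\delta\ge\int_\Omega Q_p(E^p)+\frac1\ell\int_BQ_r(\chi E^r),\qquad
\cE_\delta\ge\frac1\ell\int_BQ_r(E^r).
\end{equation}
For the second inequality, recall that $s=\delta$ unless $\eta\le-1/2$. Likewise, since $\int_DX_\alpha=0$,
\begin{equation}\label{work}
\cF_\delta=\int_\Omega f_p\cdot\hat u^p+\int_B\big(f^\delta\cdot\hat u^r+X_\alpha\,g_\alpha^\delta\cdot z^r\big).
\end{equation}
Here $f^\delta=\ell\chi(P+\ell N)f_r(s+\ell X_3)$ and $g^\delta_\alpha=\ell\chi g_\alpha(s+\ell X_3)$. They tend to $f_r$ and $g_\alpha$ in $L^2(0,L)$, uniformly for $|s|\le\delta$.

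\begin{lemma}\label{bound}
There is $c_0>0$, depending only on $\omega$, $\gamma_0$ and $L$, with the following property. If
\begin{equation}\label{small}
\tau_p\|(f_{p,1},f_{p,2})\|_{L^2(\omega)}\le c_0\mu_p,\qquad
\tau_r\|f_{r,3}\|_{L^2(0,L)}\le c_0\mu_r,
\end{equation}
then, for small $\delta$, every admissible $u$ with $\cE_\delta(u)\le\cF_\delta(u)$ satisfies
\[
\cE_\delta+\cF_\delta+d_p+d_r+\|E^p\|+\|E^r\|\le C' .
\]
\end{lemma}

\begin{proof}
The energy is finite, so $\det(I+\nabla u)>0$ almost everywhere. Then $d_i\le2\|E^i\|$, and \eqref{en} gives $\mu_i\|E^i\|^2\le C\cE_\delta$ for $i\in\{p,r\}$. In \eqref{work}, we bound $z$ and $N\hat u=Nu/a$ by \eqref{lin}, and $P\hat u$ by \eqref{quad}. With \eqref{bb} and \eqref{small} we get
\begin{align*}
\cE_\delta\le\cF_\delta&\le C'(d_p+d_r)+\big(Cc_0+o(1)\big)(\mu_pd_p^2+\mu_rd_r^2)\\
&\le C'\sqrt{\cE_\delta}+\big(Cc_0+o(1)\big)\cE_\delta .
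\end{align*}
It suffices to choose $c_0$ so that $Cc_0\le1/2$ in the last line.
\end{proof}

\section{Limits of the strain tensors.}

\subsection{Compactness in a thin body.}

\begin{lemma}\label{compact}
In the setting of Section 2, consider a sequence with $t\to0$ and $a/t\to\tau<\infty$. Assume that $d$ and $\|E(u)/(at)\|$ are bounded, and that $u/(at)\to c\,\Ge_3$ in $L^2(\Gamma)$ for a constant $c$ (zero for the plate). Then there are $\cV\in H^1(S;\R^3)$, a skew-symmetric $\cA\in H^1(S;\R^{3\times3})$ and $\GE\in L^2(T;\R^{3\times3})$ such that, for a subsequence,
\begin{equation}\label{conv}
\begin{gathered}
\overline{\hat u}\rightharpoonup\cV,\qquad \bar u/a\rightharpoonup N\cV,\qquad z\rightharpoonup\cA NX\qquad\text{in }H^1(T),\\
E(u)/(at)\rightharpoonup\GE,\qquad e(u)/(at)\rightharpoonup\GE-\GF\qquad\text{in }L^2(T),
\end{gathered}
\end{equation}
where $\GF=\frac\tau2\cA^T\cA$. Moreover,
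\begin{gather}
\cA P=\nabla_X(N\cV),\qquad\qquad \cV=c\,\Ge_3\ \text{ and }\ \cA=0\ \text{ on }\Gamma,\label{state}\\
P\GE P=P\GE^0P,\quad\text{where}\quad\GE^0=\sym\big(\nabla_X(P\cV+\cA NX)P\big)+\GF .\label{E0}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{korn}, we may assume that $A$, $\overline{\hat u}$ and $z$ converge weakly in $H^1$, and that both rescaled strains converge weakly in $L^2$. This defines $\cA=\lim A$, $\cV$ and $\GE$. By \eqref{AG} and Rellich's theorem, $\nabla u/a\to\cA$ strongly in $L^2$. Since $\|e(u)/a\|=O(t)$, the matrix $\cA$ is skew. Also $\nabla u^T\nabla u/(2at)\to\GF$ in $L^1$, which identifies the limit of $e(u)/(at)$.

Next, $\bar u/a=(tP+N)\overline{\hat u}\rightharpoonup N\cV$. Passing to the limit in \eqref{grad} gives $\cA P=\nabla_X(N\cV)$ and $(\nabla_Xz)N\to\cA N$. As $\bar z=0$, the limit of $z$ is $\cA NX$.

On $\Gamma$ we have $\overline{\hat u}\to c\,\Ge_3$ and $z\to0$. Hence $\cV=c\,\Ge_3$ and $\cA N=0$ there, and then also $\cA P=N\cA P=-(\cA N)^TP=0$. Finally, \eqref{E0} is the limit of the identity
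\[
Pe(u)P/(at)=P\sym\big(\nabla_X(\overline{\hat u}+z)\big)P.\qedhere
\]
\end{proof}

\subsection{The limit energy of the plate.}

Write $\cU$ for $\cV$, and let $\tau=\tau_p$. The first relation in \eqref{state} says that $\cA_{\alpha\beta}=0$ and $\cA_{3\alpha}=-\cA_{\alpha3}=\partial_\alpha\cU_3$. Thus $\cU_3\in H^2(\omega)$, both $\cU$ and $\nabla\cU_3$ vanish on $\gamma_0$, and
\begin{gather*}
\GE^0_{\alpha\beta}=\cZ_{\alpha\beta}-X_3\partial_{\alpha\beta}\cU_3,\qquad\GE^0_{\alpha3}=0,\\
\cZ_{\alpha\beta}=\tfrac12(\partial_\alpha\cU_\beta+\partial_\beta\cU_\alpha)+\tfrac{\tau_p}2\partial_\alpha\cU_3\,\partial_\beta\cU_3 .
\end{gather*}
For every symmetric matrix $E$, minimizing over the last row and column gives
\begin{equation}\label{relp}
Q_p(E)\ge Q_2\big((E_{\alpha\beta})\big):=\frac{Y_p}{2(1-\nu_p^2)}\big[(1-\nu_p)E_{\alpha\beta}E_{\alpha\beta}+\nu_p(E_{\alpha\alpha})^2\big].
\end{equation}
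Equality holds when $E_{\alpha3}=0$ and $E_{33}=-\frac{\nu_p}{1-\nu_p}E_{\alpha\alpha}$. By \eqref{E0} and integration in $X_3$,
\begin{equation}\label{Jp}
\int_\Omega Q_p(\GE)\ge\cJ_p(\cU):=\int_\omega\Big[\frac23Q_2(\nabla^2\cU_3)+2Q_2(\cZ)\Big].
\end{equation}

\subsection{The limit energy of the rod.}

Write $\cW$ for $\cV$ and $\cA x=\cQ\wedge x$, and let $\tau=\tau_r$. Now \eqref{state} says that
\begin{equation}\label{Q}
\cQ=(-\cW_2',\cW_1',\cQ_3),
\end{equation}
so that $\cW_\alpha\in H^2(0,L)$, and that $\cW(0)=c\,\Ge_3$ and $\cQ(0)=0$. Put $X^\perp=(-X_2,X_1)$ and $\zeta=\cW_3'+\frac{\tau_r}2\cW_\alpha'\cW_\alpha'$. Then
\[
\GE^0_{\alpha\beta}=\GF_{\alpha\beta},\qquad
\GE^0_{\alpha3}=\tfrac12\cQ_3'X^\perp_\alpha+\GF_{\alpha3},\qquad
\GE^0_{33}=\zeta-X_\alpha\cW_\alpha'' .
\]
For every symmetric matrix $E$,
\begin{equation}\label{relr}
Q_r(E)\ge\tfrac12Y_rE_{33}^2+2\mu_rE_{\alpha3}E_{\alpha3},
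\end{equation}
with equality when $E_{11}=E_{22}=-\nu_rE_{33}$ and $E_{12}=0$.

By \eqref{E0}, $\GE_{33}=\GE^0_{33}$. To find the torsion, note that $X^\perp$ has zero mean, is divergence free and is tangent to $\partial D$. Therefore
\[
\int_D\frac{2e_{\alpha3}(u)}{at}X^\perp_\alpha=\int_D\partial_3z_\alpha\,X^\perp_\alpha .
\]
Since $\GF$ is constant on the fibres, \eqref{conv} gives $\int_D\GE_{\alpha3}X_\alpha^\perp=\frac\pi4\cQ_3'$. By the Cauchy--Schwarz inequality, $\int_D\GE_{\alpha3}\GE_{\alpha3}\ge\frac\pi8|\cQ_3'|^2$, with equality when $\GE_{\alpha3}=\frac12\cQ_3'X^\perp_\alpha$. Hence
\begin{equation}\label{Jr}
\int_BQ_r(\GE)\ge\cJ_r(\cW,\cQ_3):=\int_0^L\Big[\frac{\pi Y_r}8\cW_\alpha''\cW_\alpha''+\frac{\pi Y_r}2\zeta^2+\frac{\pi\mu_r}4|\cQ_3'|^2\Big].
\end{equation}

\section{Asymptotic behavior of $m_\delta/\delta^{2\kappa-1}$.}

Let $\PR$ be the Hilbert space of triples $(\cU,\cW,\cQ_3)$ such that
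\begin{gather*}
\cU_\alpha\in H^1(\omega),\quad\cU_3\in H^2(\omega),\quad\cW_\alpha\in H^2(0,L),\quad\cW_3,\cQ_3\in H^1(0,L),\\
\cU=0\ \text{ and }\ \nabla\cU_3=0\ \text{ on }\gamma_0,\\
\cW_3(0)=\cU_3(O),\qquad\cW_\alpha(0)=\cW_\alpha'(0)=\cQ_3(0)=0 .
\end{gather*}
With $\cQ$ given by \eqref{Q}, the limit energy is $\cJ_3=\cJ_p+\cJ_r-\cL_3$, where
\[
\cL_3(\cU,\cW,\cQ_3)=2\int_\omega f_p\cdot\cU+\pi\int_0^Lf_r\cdot\cW+\frac\pi4\int_0^Lg_\alpha\cdot(\cQ\wedge\Ge_\alpha).
\]
It is continuous on $\PR$, because $H^1\subset L^4$ in dimensions one and two. The following lemma is proved in the Appendix.

\begin{lemma}\label{dense}
The triples with the following properties are dense in $\PR$. They are smooth up to the boundary, $\cU=0$ near $\overline{\gamma_0}$, and for some constant $c$ we have $\cU=c\,\Ge_3$ near $O$ and $(\cW,\cQ_3)=(c\,\Ge_3,0)$ near $0$.
\end{lemma}

\begin{theorem}\label{main}
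Let $\eta>-1$ and $\kappa,\kappa'\ge3$. Assume \eqref{par}, \eqref{overlap} and \eqref{small}. Then $\cJ_3$ attains its minimum on $\PR$, and
\[
\lim_{\delta\to0}\frac{m_\delta}{\delta^{2\kappa-1}}=\min_{\PR}\cJ_3 .
\]
\end{theorem}

\begin{proof}
\emph{Step 1. Lower bound.} By Lemma \ref{bound}, $m_\delta/\delta^{2\kappa-1}$ is bounded. Choose a sequence $\delta\to0$ and admissible displacements for which $\cE_\delta-\cF_\delta$ is nonpositive and tends to $\liminf m_\delta/\delta^{2\kappa-1}$. They satisfy the bounds of Lemma \ref{bound}.

Lemma \ref{compact}, applied in the plate, gives a limit $\cU$ with $\bar u/h\to\cU_3\Ge_3$ in $L^2(\omega)$. The function $\cU_3\in H^2(\omega)$ is continuous, so Lemma \ref{junction} gives $\phi\to\cU_3(O)\Ge_3$ in $L^2(D)$. Lemma \ref{compact} therefore applies in the rod with $c=\cU_3(O)$. It gives $(\cW,\cQ_3)$, and $(\cU,\cW,\cQ_3)\in\PR$ by \eqref{state}.

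By \eqref{work}, \eqref{conv} and $\int_DX_1^2=\pi/4$, we have $\cF_\delta\to\cL_3(\cU,\cW,\cQ_3)$. Since $\chi\to1$ boundedly almost everywhere, $\chi E^r$ has the same weak limit as $E^r$. Weak lower semicontinuity in \eqref{en}, followed by \eqref{Jp} and \eqref{Jr}, gives
\begin{equation}\label{liminf}
\cJ_3(\cU,\cW,\cQ_3)\le\liminf_{\delta\to0}\frac{m_\delta}{\delta^{2\kappa-1}} .
\end{equation}

\emph{Step 2. Upper bound.} Take any triple as in Lemma \ref{dense}. In each body it defines smooth fields $\cV$, $\cA$, $\GF$ and $\GE^0$ by the formulas of Section 6. We use $(t,a)=(\delta,h)$ in the plate and $(t,a)=(\eps,h/\eps)$ in the rod; that is, we rescale with $s=0$ and $\ell=1$. In both bodies we set
\begin{equation}\label{test}
u(\Lambda X)=aN\cV+at\,(P\cV+\cA NX)+at^2w(X).
\end{equation}
The corrector in the plate is
\[
w=-\Ge_3\int_0^{X_3}\Big(\GE^0_{33}+\frac{\nu_p}{1-\nu_p}\GE^0_{\alpha\alpha}\Big)dX_3 ,
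\]
and the corrector in the rod is
\[
w_\alpha=-\nu_r\Big(\GE^0_{33}X_\alpha+\frac{X_1^2+X_2^2}2\,\cW_\alpha''\Big)-\GF_{\alpha\beta}X_\beta,\qquad w_3=-2\GF_{3\beta}X_\beta .
\]
In a fixed neighborhood of the origin, both formulas \eqref{test} reduce to the translation $hc\,\Ge_3$. Near the clamped boundary, $u=0$. For small $\delta$ they therefore define one admissible displacement, with $\nabla u=0$ in $C_{\delta,\eps}$.

Since $\nabla_X(N\cV)=\cA P$, differentiation gives, uniformly on $T$,
\[
\nabla u=a\cA+at\big[\nabla_X(P\cV+\cA NX)P+(\nabla_Xw)N\big]+O(at^2).
\]
Hence $\det(I+\nabla u)>0$ for small $\delta$, and the first inequality in \eqref{en} is an equality. Moreover $E(u)/(at)$ converges uniformly to $\GE=\GE^0+\sym((\nabla_Xw)N)$. We have $P\GE P=P\GE^0P$, and our choice of $w$ gives
\begin{align*}
&\GE_{\alpha3}=0,\quad\GE_{33}=-\tfrac{\nu_p}{1-\nu_p}\GE_{\alpha\alpha}&&\text{in the plate},\\
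&\GE_{11}=\GE_{22}=-\nu_r\GE_{33},\quad\GE_{12}=0,\quad\GE_{\alpha3}=\tfrac12\cQ_3'X_\alpha^\perp&&\text{in the rod}.
\end{align*}
These are the cases of equality in \eqref{Jp} and \eqref{Jr}, so $\cE_\delta\to\cJ_p+\cJ_r$. Also $\overline{\hat u}\to\cV$ and $z\to\cA NX$ uniformly, so $\cF_\delta\to\cL_3$ by \eqref{work}. By Lemma \ref{dense} and the continuity of $\cJ_3$,
\[
\limsup_{\delta\to0}\frac{m_\delta}{\delta^{2\kappa-1}}\le\inf_{\PR}\cJ_3 .
\]
Comparison with \eqref{liminf} shows that the triple of Step 1 is a minimizer, and proves the theorem.
\end{proof}

\begin{remark}\label{compare}
In \cite{BG}, all of $f_p$ is assumed small if $\kappa=3$, and all of $f_r,g_1,g_2$ if $\kappa'=3$. The thresholds are unspecified geometric constants times $\mu_p$ and $\mu_r$, as in \eqref{small}. Two further smallness conditions are imposed there to obtain a limit minimizer; they are not needed here. We have used \eqref{small} only to obtain the bounds of Lemma \ref{bound}.

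The arXiv text of \cite{BG} prints $\pi\mu_r/8$ for the torsion coefficient and $\pi/2$ for the coefficient of $g_\alpha$. Integrating the limit strain and the forces given in that paper over $D$ yields $\pi\mu_r/4$ and $\pi/4$, as above.
\end{remark}

\begin{remark}\label{sharp}
The last condition in \eqref{overlap} cannot be dropped, because a very thin stiff rod indents the plate. Let $W_c=W_p$ and $\eta\le-1/2$, so that $\eps\le\delta^3$. Assume \eqref{small} and $k:=\pi\int_0^Lf_{r,3}\ne0$.

Fix $\xi\in\R$ and $\psi\in C_c^\infty(\R^3)$ equal to $1$ on the unit ball. Add to \eqref{test} the field equal to $\xi h\,\psi((x-\delta\Ge_3)/\eps)\,\Ge_3$ in $\Omega_\delta$ and to $\xi h\,\Ge_3$ above it. Its gradient is $O(|\xi|h/\eps)=o(1)$. This gradient is supported in a part of the plate of volume $O(\eps^3)$, where \eqref{test} is a translation. So $\cE_\delta$ increases by at most $C'\xi^2\eps/\delta^3\le C'\xi^2$, with $C'$ independent of the triple, while $\cF_\delta$ increases by $\xi k+o(1)$. For $\xi=k/(2C')$ we obtain
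\[
\limsup_{\delta\to0}\frac{m_\delta}{\delta^{2\kappa-1}}\le\min_{\PR}\cJ_3-\frac{k^2}{4C'}<\min_{\PR}\cJ_3 .
\]
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{dense}]
We first approximate $\cU$ in $H=H^1(\omega)^2\times H^2(\omega)$. A linear subspace has the same weak and strong closures, so weak approximation is enough.

\emph{Step 1. Near $\gamma_0$.} Let $\omega_r=\{x\in\omega:\dist(x,\gamma_0)<r\}$. The set $\gamma_0$ is a finite union of arcs. For small $r$, we can therefore cover $\omega_r$, with bounded overlap, by rectangles of size comparable to $r$ in Lipschitz charts, each meeting $\gamma_0$ in an arc of length at least $r$. Poincar\'e's inequality on these rectangles gives
\[
\|\psi\|_{L^2(\omega_r)}\le Cr\|\nabla\psi\|_{L^2(\omega_{Cr})}
\]
for every $\psi\in H^1(\omega)$ vanishing on $\gamma_0$. Thus the norms of $\cU_\alpha$ and $\nabla\cU_3$ in $L^2(\omega_r)$ are $O(r)$, and that of $\cU_3$ is $O(r^2)$.

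Let $\theta_r$ be smooth, equal to $1$ near $\overline{\gamma_0}$ and to $0$ in $\omega\setminus\omega_r$, with $|\nabla^j\theta_r|\le Cr^{-j}$ for $j\le2$. Then $\theta_r\cU$ is bounded in $H$ and tends to $0$ in $L^2$, so $(1-\theta_r)\cU\rightharpoonup\cU$. In this product we can replace $\cU$ by approximations in $C^\infty(\overline\omega)$. Hence we may assume that $\cU$ is smooth and vanishes near $\overline{\gamma_0}$.

\emph{Step 2. Near $O$.} Let $\theta\in C_c^\infty(D)$ equal $1$ near $O$. Since $|\cU_3-\cU_3(O)|=O(r)$ on $D_r$, the field $\theta(\cdot/r)\big(\cU-\cU_3(O)\Ge_3\big)$ is bounded in $H$. It tends to $0$ in $L^2$, hence weakly in $H$. Subtracting it from $\cU$ gives a field equal to $\cU_3(O)\Ge_3$ near $O$.

\emph{Step 3. The rod.} We now have fields $\cU^n$ of the required form which converge strongly in $H$ to the original $\cU$. In particular $\cU^n_3(O)\to\cW_3(0)$. Approximate $\cW_\alpha''$, $\cW_3'$ and $\cQ_3'$ in $L^2(0,L)$ by functions in $C_c^\infty(0,L)$. Integrate from $0$, with initial value $\cU_3^n(O)$ for $\cW_3$ and zero initial values for the other components.
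\end{proof}

\begin{thebibliography}{9}
\bibitem{BG} D. Blanchard, G. Griso, Asymptotic behavior of a structure made by a plate and a straight rod, arXiv:1107.5283 (2011); Chin. Ann. Math. Ser. B 34 (2013). Our references are to the arXiv text.
\bibitem{BG2} D. Blanchard, G. Griso, Junction between a plate and a rod of comparable thickness in nonlinear elasticity. Part II, arXiv:1203.2367 (2012).
\bibitem{DNP} G. Dal Maso, M. Negri, D. Percivale, Linearized elasticity as $\Gamma$-limit of finite elasticity, Set-Valued Anal. 10 (2002), 165--183.
\bibitem{FJM1} G. Friesecke, R. D. James, S. M\"uller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, Comm. Pure Appl. Math. 55 (2002), 1461--1506.
\bibitem{FJM2} G. Friesecke, R. D. James, S. M\"uller, A hierarchy of plate models derived from nonlinear elasticity by Gamma-convergence, Arch. Ration. Mech. Anal. 180 (2006), 183--236.
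\bibitem{GMMMS} A. Gaudiello, R. Monneau, J. Mossino, F. Murat, A. Sili, Junction of elastic plates and beams, ESAIM Control Optim. Calc. Var. 13 (2007), 419--457.
\bibitem{Gr} I. Gruais, Modeling of the junction between a plate and a rod in nonlinear elasticity, Asymptotic Anal. 7 (1993), 179--194.
\bibitem{LM} M. Lecumberry, S. M\"uller, Stability of slender bodies under compression and validity of the von K\'arm\'an theory, Arch. Ration. Mech. Anal. 193 (2009), 255--310.
\bibitem{MM} M. G. Mora, S. M\"uller, A nonlinear model for inextensible rods as a low energy $\Gamma$-limit of three-dimensional nonlinear elasticity, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21 (2004), 271--293.
\end{thebibliography}

\end{document}
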